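# Anomalous Fluctuations and Failure of the Law of Large Numbers for Random Walks on Decoupled Dynamical Random Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondel, Hilário and Teixeira proved a law of large numbers for nearest-neighbor walks on $\mathbb Z$ whose dynamical environment satisfies a polynomial decoupling inequality between space-time boxes. They left open the fluctuations and the extension to higher dimensions. We show that under their hypothesis both expected extensions are false. On $\mathbb Z$, every exponent in an interval around $1/2$ is the fluctuation exponent of some walk, even if the boxes are exactly independent. Conversely, the exponent is at most $1/2+O(1/\log K)$ when boxes of side $Kr$ decouple at distance $r$. Uniform ellipticity does not restore the central limit theorem. On $\mathbb Z^d$, $d\ge2$, the law of large numbers fails for arbitrarily small perturbations of simple random walk, with stretched exponential decoupling in time.

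## 1 Introduction

Limit theorems for random walks on dynamical random environments were first obtained when the environment forgets its initial state uniformly [4, 12]. Many environments of interest lack this property. For them, central limit theorems have been proved by perturbation of a spectral gap [3], by arguments tailored to one model [11], or from a built-in renewal structure [2]. See also [6] for a weakening of cone mixing.

Blondel, Hilário and Teixeira [7] found a hypothesis that is much easier to check:

> events in two space-time boxes of side $5r$, separated by a time $r$, have covariance at most $cr^{-\alpha}$.

For $\alpha>8$ they deduced a law of large numbers for nearest-neighbor walks on $\mathbb Z$, without any ellipticity. They asked what general mixing hypotheses imply about fluctuations, and in particular about the central limit theorem. They also noted that their proof relies on the ordering of trajectories, which is lost for longer jumps and in higher dimensions. Allasia [1] has since treated finite-range jumps on $\mathbb Z$. Baldasso, Hilário, Kious and Teixeira [5] obtained lower bounds on fluctuations in a perturbative regime, assuming symmetry and the FKG inequality.

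We show that the hypothesis of [7] implies neither a central limit theorem nor a multidimensional law of large numbers, however large $\alpha$ is. It does not even determine the order of the fluctuations: our main example has independent boxes and displacement of order $t^H$ with $H\ne1/2$. We also prove a general upper bound, which shows that superdiffusivity is limited by the ratio of the size of the boxes to their distance. The counterexample in [7] is of a different nature, since there the covariance between such boxes does not tend to zero.

Two earlier ideas enter our constructions. Constraints that are imposed at every scale, and cannot be detected from an incomplete observation, were used by Bradley and Pruss [8] against the central limit theorem for $N$-tuplewise independent sequences. The example in Section 9.2 corrects errors hierarchically, in the spirit of Gács [10]. For static environments, the closest counterexample is that of Bramson, Zeitouni and Zerner [9], which has polynomial mixing.

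## 2 Mathematical setting and main results

The constants $c,C$ are positive and may change from line to line.

### 2.1 Environment and random walker

We use the setting of [7]. A *model* consists of a càdlàg environment $\eta_t(x)$ with countable state space, a set of *rings* at each site $x\in\mathbb Z$, and a jump rule. Neighboring sites never ring simultaneously. When its site rings, the walker moves by $-1$, $0$ or $1$, according to a function of the nearby environment and of an independent uniform variable attached to the ring. A nearest-neighbor path is *allowed* if it jumps only at rings. We always assume:

- **(A1)** The joint law of the environment and the rings is invariant under space-time shifts.
- **(A2)** For $v>1$, the probability that an allowed path starting in $[0,t)$ has a displacement of size at least $vt$ at time $t$ has lower limit zero. The probability that an allowed path from the origin inspects a site outside $[-2t,2t]$ by time $t$ is at most $Ce^{-ct}$.

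Independent rate-one Poisson rings satisfy (A2).

Write $X^{x,s}_t$ for the position at time $t$ of the walker started from $(x,s)$. Set $X_t=X^{0,0}_t$ and $X^*_t=\sup_{s\le t}|X_s|$. These trajectories may coalesce, but they never cross.

**Definition 2.1.** A model satisfies $\mathscr D_K(\alpha)$ if there is $c_0$ such that
$$\operatorname{Cov}(f_1,f_2)\le c_0r^{-\alpha}$$
whenever $r\ge1$ and $f_1,f_2$ are $[0,1]$-valued functions of the environment and rings in two boxes with sides at most $Kr$ and time-distance at least $r$.

The theorem of [7] states that $X_t/t$ converges almost surely to a constant under $\mathscr D_5(\alpha)$ with $\alpha>8$.

### 2.2 Main theorems

**Theorem 1.** *For every $K\ge5$ there is $\delta>0$ such that, for every $H\in[\frac12-\delta,\frac12+\delta]$, some model has the following properties.*

1. *For $r\ge8$, any two boxes with sides at most $Kr$ and $\ell^\infty$-distance at least $r$ are independent. In particular $\mathscr D_K(\alpha)$ holds for every $\alpha$.*
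2. *The law of $X_t$ is symmetric, and for all large $t$ and all $x>0$,*
$$\mathbb P(|X_t|\ge ct^H)\ge c,\qquad \mathbb P(X_t^*\ge xt^H)\le Ce^{-cx}.$$

The superdiffusive effect disappears as $K$ grows.

**Theorem 2.** *There is a universal constant $C_0$ such that every model satisfying $\mathscr D_K(\alpha)$, with $K\ge5$ and $\alpha\ge4$, has*
$$\operatorname{Var}X_t\le Ct^{1+C_0/\log K},\qquad t\ge1.$$

In Theorem 1 the walker is determined by the environment and the rings, as is the distinguished zero studied in [7]. In the next two theorems it has independent Poisson rings and is as close to simple random walk as we wish.

**Theorem 3.** *Let $K\ge5$ and $\beta\in(0,1)$. There is a model satisfying $\mathscr D_K(\alpha)$ for every $\alpha$, with both jump rates in $[\frac{1-\beta}2,\frac{1+\beta}2]$, such that $\operatorname{Var}X_t\sim ct$ but no deterministic centering and scaling of $X_t$ converges to a non-degenerate Gaussian law.*

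**Theorem 4.** *Let $d\ge2$ and $\beta\in(0,1)$. There is a space-time stationary, finite-valued environment of nearest-neighbor jump rates on $\mathbb Z^d$, all in $[\frac{1-\beta}2,\frac{1+\beta}2]$, with the following properties.*

1. *If $I,J$ are time intervals of length at most $L\ge1$ at distance at least $r$, then $[0,1]$-valued functions of the slabs $\mathbb Z^d\times I$ and $\mathbb Z^d\times J$ have covariance at most $CL\exp(-r^{1/9})$.*
2. *Almost surely,*
$$\liminf_{t\to\infty}\frac{X_t\cdot e_1}t\le-\frac\beta2,\qquad\limsup_{t\to\infty}\frac{X_t\cdot e_1}t\ge\frac\beta2.$$

**Remark 2.2.** As in [7], Definition 2.1 concerns separation in time only. The model in Theorem 1 also decouples in space, while those in Theorems 3 and 4 do not. We leave open whether uniform ellipticity together with box decoupling in all directions rules out such examples.

## 3 Strategy of the proof

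Suppose that the environment has a finite range of dependence. On a much larger scale its trajectories look like coalescing Brownian motions (Section 4).

On that scale we place sparse rectangles and tilt the law in each by $1\pm\Phi$. Here $\Phi$ is built from products of $N$ centered variables, one in each of $N$ time slots. An observer who misses one slot cannot detect the tilt. Two separated boxes can cover all the slots only if one of them does so alone, so the boxes remain independent (Section 5).

The walker passes through every slot, and its position carries information from each to the next. For a suitable $\Phi$, the tilt multiplies its diffusivity by a factor bounded away from one, in whichever direction we choose (Section 6). The new law again has finite range, and the ratio of consecutive scales is constant. Iteration gives a power law (Section 7).

Theorem 2 is proved in Section 8, and Theorems 3 and 4 in Section 9.

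## 4 Environments with a finite range of dependence

Let $\omega$ be a locally finite subset of $\mathbb Z\times\mathbb R$ with marks $\pm1$. A point $(x,t)\in\omega$ is a ring if $\omega$ has no other point in $\{x-1,x,x+1\}\times[t-1,t]$. Let $\eta_t(x)$ be the mark of the ring at $x$ during $(t-1,t]$, or $0$ if there is none. At a ring, the walker jumps by its mark.

Rings at equal or adjacent sites are more than one time unit apart. Allowed paths therefore make at most $t+1$ jumps in time $t$, and (A2) holds for every law of $\omega$.

Two sets are *$(T,L)$-separated* if every point of one differs from every point of the other by more than $T$ in time or by more than $L$ in space.

**Definition 4.1.** For $T\ge2$ and $L\in\mathbb N$, a law $\mu$ of $\omega$ is *$(T,L)$-regular* if:

- it is invariant under translations, and under spatial reflection combined with a change of sign of the marks;
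- its restrictions to $(T,L)$-separated sets are independent;
- $\mu(X_T^*\ge L)\le1/2$.

Let $\Gamma_n$ be the largest displacement of $X$ over a subinterval of $[0,nT]$ of length at most $2T$.

**Lemma 4.2.** *Let $\mu$ be $(T,L)$-regular. There is $\sigma=\sigma(\mu)\ge0$ such that, with universal constants, for all real $n\ge2$ and $s,t\ge2T$,*
$$\mu(\Gamma_n>xL)\le Cn^2e^{-cx},\tag{4.1}$$
$$\Big|\frac{\mu[X_{nT}^2]}{nT}-\sigma^2\Big|\le C\frac{L^2}T\frac{\log n}{\sqrt n},\qquad\|X_{nT}\|_4\le CL\sqrt n,\tag{4.2}$$
$$\|X_{s+t}-X_s\|_4\le CL\Big(\sqrt{t/T}+\log\frac{s+t}T\Big).\tag{4.3}$$

*Proof.* In the time slab $[iT,(i+1)T]$, call $j\in\mathbb Z$ a barrier if the path from $(4jL,iT)$ stays at distance less than $L$ from its starting site. Within one slab these events are independent and have probability at least $1/2$.

Outside an event of probability $Cn^2m2^{-m}$, no slab meeting $[0,nT]$ has $m$ consecutive non-barriers with $|j|\le Cnm$. The walker cannot cross a barrier path, so it then moves by at most $CmL$ in each slab. This proves (4.1).

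Now let $n=(s+t)/T$, and choose an integer $a\le CL\log n$ with $\mu(\Gamma_n>a)\le n^{-100}$. Put
$$U=X_{s-2T},\qquad Y^\pm=X^{U\pm a,s}_{s+t}-(U\pm a).$$
Each of $Y^\pm$ is independent of $U$ and distributed as $X_t$. On $\{\Gamma_n\le a\}$,
$$|X_s-U|\le a,\qquad U+Y^--a\le X_{s+t}\le U+Y^++a.\tag{4.4}$$

Let $Z$ be the sum of independent copies of $X_s$ and $X_t$. By (4.4), the upper tails of $X_{s+t}$ and $Z$ bound each other, up to a shift by $2a$ and an error $2n^{-100}$. Both variables are symmetric, and by (4.1) their tails at $y$ are at most $Cn^2e^{-cy/(nL)}$. Integrating the tails gives
$$\big|\|X_{s+t}\|_p-\|Z\|_p\big|\le CL\log n,\qquad p=2,4.\tag{4.5}$$
In the same way, $\|X_{s+t}-X_s\|_4\le\|X_t\|_4+CL\log n$.

Put $v(n)=\|X_{nT}\|_2/L$. Taking $s=t$ in (4.5) gives
$$\big|v(2n)/\sqrt{2n}-v(n)/\sqrt n\big|\le C\log n/\sqrt n.$$
Thus $v(n)\le C\sqrt n$, the limit $q(n)=\lim_j2^{-j}v(2^jn)^2$ exists, and $|v(n)^2-q(n)|\le C\sqrt n\log n$. By (4.5), $q$ is additive on $[2,\infty)$. Being nonnegative, it is linear. This proves the first part of (4.2).

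For $w(n)=\|X_{nT}\|_4/L$, (4.5) gives $w(2n)\le2^{1/4}w(n)+C\sqrt n$. Hence $w(n)\le C\sqrt n$, and (4.3) follows too. ∎

We call $\mu$ *good at scale $T$* if $\sigma\sqrt T\ge1$ and $\mu$ is $(T,L)$-regular with $L=\lceil20\sigma\sqrt T\rceil$. Given $M$, put
$$\tau=MT,\qquad\ell=\sigma\sqrt\tau.\tag{4.6}$$
For a good law, $L\le21\ell/\sqrt M$.

**Lemma 4.3.** *Take any sequence of good laws, let $M\to\infty$, and divide space by $\ell$ and time by $\tau$. Then finitely many trajectories with converging starting points converge in law to coalescing standard Brownian motions.*

*Proof.* Work on a bounded interval of rescaled time. By (4.1), displacements over original times of length at most $M^{1/4}T$ are uniformly $o(\ell)$ in probability. Over longer times, (4.3) bounds the rescaled increments in $L^4$ by $C\sqrt{|t-s|}$. Kolmogorov's criterion gives tightness with continuous limits. Let $(U^i)$ be a limit.

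Fix rescaled times $s<t$ between consecutive starting times, or after the last one. Restart each trajectory at time $s\tau$ from its position at time $s\tau-2T$. As in (4.4), with high probability the original and restarted paths lie between two paths started $2a$ apart, where $a=O(L\log M)$. By translation invariance, the expected distance between these two remains $2a=o(\ell)$. Restarting therefore does not affect the limit.

The restarted paths use data independent of the past up to time $s\tau-2T$. Their rescaled increments have conditional mean $0$ and, by (4.2), conditional variance $t-s+o(1)$. Given the $L^4$ bounds, Lévy's characterization shows that each $U^i$ is a Brownian motion in the joint filtration.

Two restarted paths at rescaled distance $z>0$ are independent and centered when each is stopped after moving by $z/3$. Their covariance is thus $o(t-s)$ as $t-s\to0$, uniformly for $z$ bounded below. So $\langle U^i,U^j\rangle$ is constant while $U^i\ne U^j$. Finally, $U^i-U^j$ is a martingale of constant sign, and it stays at zero once it gets there. These properties characterize coalescing Brownian motions. ∎

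## 5 Hidden correlations

Put $K'=3K$ and fix a multiple $N$ of $4$ with $N\ge100K'$. The parameters $h\in(0,N^{-2})$, $\rho\in(0,1)$ and $M\ge81N^2$ will be chosen later, in this order.

### 5.1 Windows and probes

Let $\mu$ be good at scale $T$, and define $\tau,\ell$ by (4.6). Take a Poisson process of *candidates* on $\mathbb Z\times\mathbb R$ with intensity $\rho/(\ell\tau)$. To $z=(w,s)$ associate a rectangle and a larger *zone*,
$$R_z=[w-2\ell,w+2\ell]\times[s,s+\tau],\qquad R_z^+=[w-6\ell,w+6\ell]\times[s,s+\tau+\tau/N].$$
A candidate is a *window* if its zone contains no other candidate. Two windows differ by more than $6\ell$ in space or by more than $\tau+\tau/N$ in time. Their rectangles are therefore $(T,L)$-separated.

For $1\le j\le N$, the $j$th *probe* of $z$ is the trajectory started from
$$\big(w+\lfloor j\ell/N\rfloor,\ s+(j/N-h)\tau\big).$$
It runs for a time $h\tau$, and is stopped if it reaches distance $\lceil\sqrt h\,\ell\rceil$ from its starting site. Let $\varphi_{z,j}\in[-1,1]$ be its displacement divided by that distance. By reflection symmetry, $\mu[\varphi_{z,j}]=0$.

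Define $\bar\varphi_{z,j}$ in the same way from the configuration reflected about $w$, and put
$$\Phi_z=\frac12\Big(\prod_{j=1}^N\varphi_{z,j}+\prod_{j=1}^N\bar\varphi_{z,j}\Big).$$
The factors in each product are independent. Thus $\Phi_z$ is centered, bounded by $1$, and determined by $R_z$.

For $\epsilon=\pm1$ we define a new law $\mu^\epsilon$. Given the windows, a bounded function $f$ of a bounded set $A$ has expectation
$$\mu\Big[f\prod_z(1+\epsilon\Phi_z)\Big].\tag{5.1}$$
The product is over the finitely many windows whose rectangles are not $(T,L)$-separated from $A$. It is nonnegative and has mean one, and including further windows does not change (5.1). These expectations are therefore consistent. Averaging over the windows defines $\mu^\epsilon$, which has the same symmetries as $\mu$.

The zones involved in (5.1) lie within $9\ell$ of $A$ in space and within $3\tau/2$ in time. Consequently,
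$$(4\tau,20\ell)\text{-separated sets are independent under }\mu^\epsilon.\tag{5.2}$$

### 5.2 Independence of boxes

Say that $A$ *sees* the window $(w,s)$ if, for each $j\le N$, it contains a point within $3\ell$ of $w$ in space and within $\tau/(4N)$ of $s+j\tau/N$ in time.

If this fails for some $j$, then the centered variables $\varphi_{z,j}$ and $\bar\varphi_{z,j}$ are independent of the configuration in $A$, the other slots and the other windows, taken together. Hence
$$\text{windows not seen by }A\text{ can be omitted from (5.1).}\tag{5.3}$$

Let $\mu_0$ be the law of a unit-intensity Poisson process with independent fair marks.

**Lemma 5.1.** *Let $\mu_{k+1}=\mu_k^{\epsilon_k}$, where $\mu_k$ is good at scale $T_k=(4M)^kT_0$ and $9\ell_k\le\tau_k/N$. On each bounded set the laws $\mu_k$ are eventually constant. Under their limit $\mu_\infty$, two boxes with sides at most $K'r$ and distance at least $r$ are independent.*

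*Proof.* A bounded set sees no sufficiently long window, so the first claim follows from (5.3).

Suppose that the union of the boxes $B_1,B_2$ sees a window of duration $\tau$. One box accounts for at least $N/2$ of the indices $j$, so
$$K'r\ge(N/2-3/2)\tau/N\ge\tau/4.$$
If every $\tau_k$ exceeds $4K'r$, the law on $B_1\cup B_2$ is $\mu_0$ and we are done. Otherwise let $k$ be the largest index with $\tau_k\le4K'r$. Then $\mu_\infty=\mu_{k+1}$ on $B_1\cup B_2$.

Consider a window of duration $\tau_k$ seen by this union. Since $\tau_k/N\le r/25$, the points that account for consecutive indices are less than $r$ apart. They all belong to the same box, and the zone of the window lies within $r/10$ of that box.

Let $f_i$ be a bounded function of $B_i$. By (5.3), $\mu_{k+1}[f_1f_2]$ is the expectation of
$$\prod_{i=1,2}\Big(f_i\prod_{z\text{ seen by }B_i}(1+\epsilon_k\Phi_z)\Big)$$
under $\mu_k$ and the independent candidate process. The $i$th factor is determined by the $r/10$-neighborhood of $B_i$. These two neighborhoods are $(T_k,L_k)$-separated, so the expectation factorizes. ∎

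## 6 The change in diffusivity

We use rescaled coordinates, and $\mathbb E$ refers to coalescing Brownian motions. The stopped probes of a family of windows occupy disjoint regions, so they are independent. The walker $X$ is a Brownian motion that moves independently of them, except that it follows a probe from their meeting until the probe is stopped.

Say that $X$ *visits* $z$ if it enters $R_z$. On the event that it does not, $X$ agrees with the path constructed without the probes of $z$. That path and the other probes are independent of the centered variable $\Phi_z$. Applying this to one window at a time gives
$$\mathbb E\Big[F(X)\prod_i\Phi_{z_i}\Big]=\mathbb E\Big[F(X)\prod_i\Phi_{z_i};\ X\text{ visits every }z_i\Big].\tag{6.1}$$

### 6.1 One window

**Lemma 6.1.** *For small enough $h$,*
$$I:=\int_{\mathbb R}\mathbb E\big[\Phi_{(0,0)}\,(X^{x,0}_1-x)^2\big]\,dx>0.$$

*Proof.* By reflection we may replace $\Phi$ by $\Psi=\prod_j\varphi_j$.

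Consider first a single probe started at $(0,0)$, with normalized displacement $\varphi$. The covariation of two coalescing Brownian motions is the time they spend together. Therefore
$$u_h(x):=\mathbb E[\varphi\,(X^{x,0}_h-x)]\ge0.$$
By scaling, $u_h(x)=\sqrt h\,u_1(x/\sqrt h)$. The function $u_1$ has Gaussian tails, and $c_1=\int u_1>0$.

Since $\varphi$ is centered, only paths that enter $[-\sqrt h,\sqrt h]$ contribute to an expectation against $\varphi$, as in (6.1). Taylor's formula then gives
$$\mathbb E[\varphi f(X_h^{x,0})]=f'(x)u_h(x)+O\big(\|f''\|_\infty\,h\,e^{-cx^2/h}\big).$$
Let $g$ be the centered Gaussian density of variance $1/N$. Divide the last display by $h$ and apply the heat semigroup for a time $1/N-h$. As $h\to0$, the result converges to $c_1f'(0)g$, uniformly with all derivatives and under a common Gaussian bound.

Apply this to the probes $N,N-1,\dots,1$, which start at the positions $1,1-1/N,\dots,1/N$. Each step after the first differentiates a translate of $g$, and produces the factor $\gamma=-g'(1/N)>0$. For $f(y)=y$ and $f(y)=y^2$ we obtain
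$$h^{-N}\,\mathbb E[\Psi f(X_1^{x,0})]\longrightarrow c_1^N\gamma^{N-1}f'(1)\,g(x-1/N).$$
Since $\mathbb E\Psi=0$, dominated convergence gives
$$h^{-N}I\longrightarrow c_1^N\gamma^{N-1}\int2(1-x)\,g(x-1/N)\,dx=2\Big(1-\frac1N\Big)c_1^N\gamma^{N-1}>0.\qquad∎$$

We fix such an $h$.

### 6.2 Many windows

Take a sequence of good laws and let $M\to\infty$. The rescaled windows converge in law, and each $\Phi_z$ is an almost surely continuous function of its probes. By Lemma 4.3 and (5.1), the rescaled walker under $\mu^\epsilon$ converges against bounded continuous functions $F$ supported on $\{X_t^*\le D\}$, for any $D$.

Expand the product in (5.1), and use (6.1) and the Mecke formula. The limit is
$$Q[F]=\sum_{m\ge0}\frac{(\epsilon\rho)^m}{m!}\int a(z_1,\dots,z_m)\,\mathbb E\Big[F(X)\prod_i\Phi_{z_i};\ X\text{ visits every }z_i\Big]dz.\tag{6.2}$$
Here $a=0$ if one $z_i$ lies in the zone of another, and $a=\exp(-\rho|\bigcup_iR^+_{z_i}|)$ otherwise.

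**Lemma 6.2.** *For small $\rho$, the series (6.2) converges absolutely for $F=X_t^2$, and*
$$\big|Q[X_t^2]-t-\epsilon\rho It\big|\le C(\rho^2t+1),$$
*where $C$ does not depend on $\rho$ or $t$.*

*Proof.* Consider the points $z$ visited by $X$ whose time coordinate lies in a given interval of length $n\ge1$. Their Lebesgue measure is at most
$$V_n=C\sum_{i\le n+4}(1+O_i),$$
where the $O_i$ are the oscillations of $X$ over consecutive unit intervals. They are independent with Gaussian tails, so $\mathbb Ee^{V_n}\le C^n$. Since $|\Phi_z|\le1$, absolute convergence follows.

Fix the time coordinates of $z_1,\dots,z_m$. Group these points into *clusters*, according to the connected components of the union of the time projections of their zones. Different clusters occupy disjoint time intervals, and $a$ factorizes over clusters.

Integrate out the spatial coordinates, beginning with the last cluster. By the Markov property and translation invariance, the resulting signed law of $X_t$ is a convolution. Its factors are a centered Gaussian law and one signed measure for each cluster, which describes the displacement during that cluster's part of $[0,t]$.

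Each of these signed measures is symmetric, by reflection. Each has total mass zero, by (6.1) with $F=1$. A convolution containing two of them has second moment zero. Thus, apart from the term $m=0$, which equals $t$, only families that form a single cluster contribute. Such a family contributes the second moment of its signed measure.

Single windows contribute $\epsilon\rho e^{-\rho|R^+_z|}It+O(1)$. The time coordinates of a cluster of $m\ge2$ points lie in an interval of length $2m$. Summing over the integer part of the earliest one, we bound the contribution of these clusters by
$$C(t+1)\frac{\rho^m}{m!}\,\mathbb E\big[V_{2m+1}^{m+2}\big]\le(t+1)(C\rho)^m.$$
Summing over $m\ge2$ finishes the proof. ∎

**Proposition 6.3.** *One can choose $\rho$, $\theta\in(0,1/4)$ and $M_0$ so that the following holds for all $M\ge M_0$. If $\mu$ is good at scale $T$, then $\mu^\epsilon$ is good at scale $4MT$, and*
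$$\theta\le\epsilon\Big(\frac{\sigma(\mu^\epsilon)^2}{\sigma(\mu)^2}-1\Big)\le3\theta.$$

*Proof.* With probability at least $1-C\rho$, no window affects the box $[-21\ell,21\ell]\times[-1,4\tau]$. Together with Lemma 4.3, this gives $\mu^\epsilon(X^*_{4\tau}\ge20\ell)\le1/2$ for small $\rho$ and large $M$. By (5.2), $\mu^\epsilon$ is $(4\tau,\lceil20\ell\rceil)$-regular. Lemma 4.2 now yields, for $t\ge8$,
$$\Big|\frac{\mu^\epsilon[X_{t\tau}^2]}{t\ell^2}-\frac{\sigma(\mu^\epsilon)^2}{\sigma(\mu)^2}\Big|\le C\frac{\log t}{\sqrt t}.$$

That lemma also gives uniform exponential tails for $X^*_{t\tau}/\ell$ when $t$ is fixed. Hence $\mu^\epsilon[X_{t\tau}^2]/\ell^2\to Q[X_t^2]$ as $M\to\infty$. The convergence holds along every sequence of good laws, so it is uniform. By Lemma 6.2,
$$\frac{\sigma(\mu^\epsilon)^2}{\sigma(\mu)^2}=1+\epsilon\rho I+O(\rho^2)+O\Big(\frac{\log t}{\sqrt t}\Big)+o_M(1).$$
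Take $\rho$ small, then $t$ large, then $M$ large, and set $\theta=\rho I/2$.

Finally, $\sigma(\mu^\epsilon)\ge\sigma(\mu)/2$, so $\sigma(\mu^\epsilon)\sqrt{4\tau}\ge\ell\ge1$. Regularity is preserved when $L$ increases, so $\mu^\epsilon$ is good at scale $4\tau$. ∎

## 7 Proof of Theorem 1

**The first scale.** The law $\mu_0$ is $(4,6)$-regular. Its marks are fair and independent, so $X$ is a martingale and $\mu_0[X_t^2]$ is the expected number of jumps. Given the past, the walker jumps during the next two time units with probability bounded below. Hence $0<\sigma(\mu_0)\le1$. By Doob's inequality, $\mu_0$ is good at some large scale $T_0$.

**The iteration.** By (4.2), there is a universal $n_1\ge2$ such that $\mu[X_t^2]\ge\sigma^2t/2$ whenever $\mu$ is good at scale $T$ and $t\ge n_1T$. Fix $M\ge\max(M_0,81N^2,10n_1)$, and define $\delta$ by $(4M)^{2\delta}=1+\theta$.

Given $H\in[\frac12-\delta,\frac12+\delta]$, define recursively
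$$T_k=(4M)^kT_0,\qquad q_k=\frac{\sigma(\mu_k)^2}{T_k^{2H-1}},\qquad\mu_{k+1}=\mu_k^{\epsilon_k},$$
where $\epsilon_k=1$ if $q_k\le q_0$ and $\epsilon_k=-1$ otherwise. By Proposition 6.3, each $\mu_k$ is good at scale $T_k$.

The ratio $q_{k+1}/q_k$ is bounded away from $0$ and $\infty$. It is at least one when $q_k\le q_0$, and at most one otherwise. Therefore
$$cT_k^H\le\sigma(\mu_k)\sqrt{T_k}\le CT_k^H.\tag{7.1}$$

**Independence.** Since $\sigma(\mu_k)^2\le2^k\le T_k$, we have $\ell_k/\tau_k\le M^{-1/2}\le1/(9N)$. So Lemma 5.1 applies, and we take $\mathbb P=\mu_\infty$. The environment and rings in a box are determined by $\omega$ within distance $2$ of it. For $r\ge8$ we have $Kr+4\le3K(r-4)$, which proves the first assertion.

**Fluctuations.** For large $t$, choose $k$ with $n_1T_k\le t<n_1T_{k+1}$. Windows used after the construction of $\mu_{k+1}$ last at least $10t$, so $\mathbb Z\times[-1,t]$ does not see them. Thus $X$ has the same law on $[0,t]$ under $\mu_\infty$ and $\mu_{k+1}$. The upper bound follows from (4.1) and (7.1).

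Under $\mu_k$, the Paley–Zygmund inequality, Lemma 4.2 and (7.1) give a constant $D$ such that
$$\mu_k\big(|X_t|\ge ct^H,\ X_t^*\le Dt^H\big)\ge c.$$
This event depends on a box with sides $O(\ell_k)$ and $O(\tau_k)$. With probability bounded below, none of the windows that define $\mu_{k+1}$ affects that box. The lower bound therefore holds under $\mu_{k+1}$ as well. ∎

## 8 Proof of Theorem 2

By (A2), $\operatorname{Var}X_t\le Ct^2$, so we may assume that $K$ is large. Let $n$ be the largest integer with $100n^5\le K$. Write $m_t=\mathbb EX_t$ and $V(t)=\operatorname{Var}X_t$.

For large $t$, split $[0,t]$ into $n$ periods. Each consists of a block of length $b=t/n-g$ followed by a gap of length $g=t/n^5$. Fix $y\in[n,4t]$ and let $a=\lceil y/n\rceil$.

We build a barrier to the right of the walker. Set $x_0=0$. Follow the trajectory from $x_{j-1}$ through the $j$th block, call its endpoint $z_j$, and put
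$$Y_j=z_j-x_{j-1}-m_b,\qquad x_j=\lceil z_j+m_g\rceil+2a.$$

Suppose that all partial sums of the $Y_j$ have modulus at most $y$. Then $x_n\le n(m_b+m_g)+6y$, and each $z_j$ lies in a deterministic interval of length $7y$. Round $z_j$ up to a multiple of $a$, which leaves at most $Cn$ possible values. If, for every $j$, the trajectory from the rounded point has displacement at most $m_g+a$ during the $j$th gap, then $X_t\le x_n$ by monotonicity. Hence
$$\mathbb P\big(X_t-n(m_b+m_g)>6y\big)\le\mathbb P\Big(\max_{i\le n}\Big|\sum_{j\le i}Y_j\Big|>y\Big)+Cn^2\,\mathbb P(X_g-m_g>y/n),\tag{8.1}$$
with $C$ universal. The lower tail satisfies the analogous bound.

Next we compare the $Y_j$ with independent variables. Outside an exponentially unlikely event, all the paths involved stay in $[-40t,40t]$. The data before and after a gap then lie in boxes with sides at most $100t\le Kg$, at time-distance $g$.

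Apply $\mathscr D_K(\alpha)$ for each of the $O(t^2)$ possible values of the starting point and the displacement in the next block. The independent uniform variables are integrated out first. It follows that $(Y_j)_{j\le n}$ is within total variation distance $O(t^{2-\alpha})$ of a vector of independent copies of $X_b-m_b$.

Multiply (8.1) by $y$ and integrate. The total variation error contributes $O(1)$, because $\alpha\ge4$. So do the ranges $y<n$ and, by (A2), $y>4t$. Doob's inequality gives
$$V(t)\le C_1nV(b)+C_1n^4V(g)+C,$$
where $C_1\ge1$ is universal.

Define $\gamma$ by $n^\gamma=4C_1$. If $V(s)\le Bs^{1+\gamma}$ for $1\le s\le t/2$, the right-hand side is at most $\frac12Bt^{1+\gamma}+C$. For large $B$, induction gives $V(t)\le Bt^{1+\gamma}$ for all $t\ge1$. Since $\gamma\le C_0/\log K$, this proves the theorem. ∎

## 9 Uniformly elliptic counterexamples

### 9.1 Proof of Theorem 3

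We repeat Section 5 without the space variable. Let $\mu_0$ be a unit-rate Poisson process on $\mathbb R$ with fair marks $\pm1$. Let $\eta_t$ be the mark of the last point in $(t-1,t]$, or $0$ if there is none. Write $S(J)=\int_J\eta_u\,du$ and $S_t=S([0,t])$. Under $\mu_0$,
$$\mathbb ES_t=0,\qquad\mathbb ES_t^2\sim\sigma^2t\ \text{ with }\sigma>0,\qquad\mathbb ES_t^4=O(t^2).\tag{9.1}$$

Suppose that $\mu_k$ is stationary, invariant under a global change of sign, and has range of dependence $T_k\ge2$. Take $\tau_k\ge81N^2T_k$ and candidates of intensity $1/\tau_k$. A candidate $s$ is a window if $[s,s+\tau_k+\tau_k/N]$ contains no other. With $h=N^{-2}$, set
$$J_{s,j}=s+\tau_k[j/N-h,\,j/N],\qquad\Phi_s=\prod_{j=1}^N\sin\frac{S(J_{s,j})}{\sqrt{\tau_k}}.$$
Define $\mu_{k+1}$ by (5.1) with $\epsilon=1$. It has range $4\tau_k$, and it is invariant under the change of sign because $N$ is even.

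The proof of Lemma 5.1 applies unchanged and gives a limit $\mu_\infty$ with the required independence. Four unit intervals see no window, so the moments of $\eta$ up to order four never change. Thus (9.1) holds for every $\mu_k$ and for $\mu_\infty$, with the same $\sigma$.

Fix $k$ and let $\tau_k\to\infty$. We use the central limit theorem for the finitely dependent law $\mu_k$, and the identity
$$\mathbb E[e^{iG}\sin Y]=i\,e^{-(\operatorname{Var}G+\operatorname{Var}Y)/2}\sinh\operatorname{Cov}(G,Y)$$
for centered jointly Gaussian variables. They give
$$\mu_{k+1}\big[e^{iS_{2\tau_k}/\sqrt{\tau_k}}\big]\longrightarrow e^{-\sigma^2}\,\mathbb E\prod_s\Big(1+i^N\prod_{j=1}^Ne^{-\sigma^2h/2}\sinh\big(\sigma^2|J_{s,j}\cap[0,2]|\big)\Big),$$
with rescaled windows on the right.

Since $i^N=1$, every factor is at least one. With positive probability some window lies inside $[0,2]$, and its factor exceeds one. The limit is therefore $e^{-\sigma^2}+2c_2$, with $c_2>0$ independent of $k$.

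Choose each $\tau_k$ so large that the error is at most $c_2$. Later windows are not seen by $[-1,2\tau_k]$, so
$$\mu_\infty\big[\cos(S_{2\tau_k}/\sqrt{\tau_k})\big]\ge e^{-\sigma^2}+c_2\qquad\text{for every }k.\tag{9.2}$$

Let the walker jump by $\pm1$ at rates $(1\pm\beta\eta_t)/2$, wherever it is. Then $X_t$ is symmetric, $\mathbb EX_t^2\sim(1+\beta^2\sigma^2)t$ and $\mathbb EX_t^4=O(t^2)$. Moreover,
$$\mathbb E[e^{iuX_t}\mid\eta]=\exp\big(t(\cos u-1)+i\beta S_t\sin u\big).$$

Suppose that some normalization of $X_t$ had a non-degenerate Gaussian limit. By convergence of types and the moment bounds, $X_t/\sqrt t$ would converge to $\mathcal N(0,1+\beta^2\sigma^2)$. Taking $t=2\tau_k$ and $u=1/(\beta\sqrt{\tau_k})$, the left-hand side of (9.2) would tend to $e^{-\sigma^2}$. This is a contradiction. ∎

### 9.2 Proof of Theorem 4

We confine one coordinate of the walker in a hierarchy of periodic wells. A random translation of the whole picture erases the positions of the wells between two observations.

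**The environment.** Fix a large odd integer $p$, depending on $\beta$, and set
$$P_k=7^{k+1}p,\qquad u_k=\exp(-2^k\sqrt p),\qquad a_k=u_k^{1/16}.$$
Let $\zeta_k$ be uniform modulo $2P_k$, with $\zeta_{k+1}\equiv\zeta_k\pmod{2P_k}$. The *centers of level $k$* form the set $\mathcal C_k=\zeta_k+P_k\mathbb Z$, and these sets are nested.

For $y\in\mathbb Z$, let $c_k(y)$ be the nearest point of $\mathcal C_k$, and put $b_k(y)=\operatorname{sign}(c_k(y)-y)$. The *color* $\chi(y)$ is $1$ if $c_0(y)\equiv\zeta_0\pmod{2P_0}$, and $-1$ otherwise. At every level, consecutive centers have opposite colors.

For each $k\ge1$ take an independent stationary *switch*, which turns on at rate $a_k$ and off at rate $P_k^{-2}$. Only finitely many switches are on during any bounded time interval. Let $\lambda_t$ be the largest index of a switch that is on, or $0$ if there is none. Let $W$ be an independent rate-one simple random walk.

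At the site $x\in\mathbb Z^d$ and time $t$, put $y=x_2-W_t$. The jump rates are
$$\tfrac12(1\pm\beta\chi(y))\ \text{ in direction }\pm e_1,\qquad\tfrac12(1\pm\beta b_{\lambda_t}(y))\ \text{ in direction }\pm e_2,$$
and $\frac12$ in any other direction. This environment is stationary in space and time.

**Decoupling.** For large $r$, let $k$ be maximal with $P_k\le r^{1/3}$. If switches of index above $k$ are ignored, the environment is a function of $\zeta_k+W_t$ modulo $2P_k$ and of the first $k$ switches. This is a stationary reversible Markov chain with spectral gap at least $cP_k^{-2}$. Its covariances across a time $r$ are at most $\exp(-cr^{1/3})$.

The probability that a higher switch is on during $I\cup J$ is at most
$$2\sum_{j>k}a_j(L+P_j^2)\le CL\exp(-c2^k).$$
Since $\log2/(3\log7)>1/9$, the first assertion follows.

**Confinement.** The process $Y_t=X_t\cdot e_2-W_t$ jumps by $\pm1$ at rates $1\pm\frac\beta2b_{\lambda_t}(Y_t)$. By *system $k$* we mean this process with the switches of index above $k$ ignored. The estimates below are uniform in the centers and in the initial states of the switches.

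In system $k\ge1$, the distance to $\mathcal C_k$ has drift at most $-\beta$ while it is positive and switch $k$ is on. Once that switch is on, $Y$ therefore reaches $\mathcal C_k$ within time $P_k^2$, and before the switch turns off, with probability at least $1-C/P_k$. For large $p$ we have $P_k^2\le1/a_k$. Hence, from any starting point,
$$\mathbb P(Y\text{ avoids }\mathcal C_k\text{ during }[0,t])\le2e^{-ca_kt}.\tag{9.3}$$

**Lemma 9.1.** *Start system $k$ at $o\in\mathcal C_k$, and let $E_k$ be the first time that $|Y-o|=3P_k/7$. For large $p$ and all $t\ge0$,*
$$\mathbb P(E_k\le t)\le(t+1)u_k,\qquad\mathbb P\big(|Y_t-o|>P_0/2,\ E_k>t\big)\le\delta_k:=3\sum_{j<k}u_j^{3/4}.$$

*Proof.* For the first bound, it suffices to show that $E_k$ precedes the first visit to $o$ after time $1$ with probability at most $u_k$. Indeed, at most $t+1$ such cycles begin by time $t$. For $k=0$, gambler's ruin bounds this probability by $Ce^{-cp}\le u_0$. The second bound is trivial for $k=0$.

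Assume both bounds for $k$. Start systems $k$ and $k+1$ at $o\in\mathcal C_{k+1}$, with the same first $k$ switches. Their drifts are odd about $o$. Until $E_{k+1}$, the additional switch can only replace the drift by the maximal drift towards $o$. The usual coupling of birth and death chains therefore keeps $|Y-o|$ in system $k+1$ below its value in system $k$, up to time $E_{k+1}$.

Let $R=u_k^{-1/4}$. To reach distance $3P_{k+1}/7=3P_k$, system $k$ must make three passages between neighboring points of $\mathcal C_k$. By the strong Markov property,
$$\mathbb P(E_{k+1}\le R)\le((R+1)u_k)^3\le8u_k^{9/4}.$$
By (9.3) and $a_{k+1}=u_k^{1/8}$, the probability that $E_{k+1}>R$ and $Y$ avoids $o$ during $[1,R]$ is at most $u_k^3$. The two bounds add up to at most $u_k^2=u_{k+1}$.

For the second bound, consider the first visit to $o$ at or after time $(t-R)_+$. On $\{E_{k+1}>t\}$ it occurs by time $t$, except with probability at most $u_k^3$. Start the coupling at that visit. The probability in question is then at most $u_k^3+\delta_k+(R+1)u_k\le\delta_{k+1}$. ∎

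We take $p$ so large that $\sup_k\delta_k\le1/40$.

**Oscillation.** Let $\theta_k$ be the first time $t\ge0$ at which a switch of index at least $k$ is on. Then $\theta_k\to\infty$ almost surely. Put
$$G_k=\{\theta_k\le k/a_k,\ \theta_k<\theta_{k+1}\}.$$
We have $\mathbb P(G_k^c)\le e^{-k}+\sum_{j>k}a_j(P_j^2+k/a_k)$. This is summable because $a_{k+1}=a_k^2$, so $G_k$ holds for all large $k$.

Let $\mathcal F_k$ be generated by $\zeta_{k-1}$ and by the history of $Y$ and the switches up to $\theta_k$. The law of that history depends on the centers only through $\zeta_{k-1}$. Given $\mathcal F_k$, the residue $\zeta_k$ is therefore uniform among its seven possible values.

Fix $s=\pm1$, take $k$ large, and work on $G_k$. Choose $o\in\mathcal C_{k-1}$ of color $s$ within distance $P_{k-1}$ of $Y_{\theta_k}$. Run system $k$ from time $\theta_k$, and set $t_k=a_k^{-3/2}$. The following events occur in succession with the stated conditional probabilities.

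- With probability $1/7$, we have $o\in\mathcal C_k$.
- With probability at least $1/2$, the process $Y$ reaches $o$ within time $P_k^2$. Indeed, switch $k$ is on and $Y$ starts within $P_k/7$ of $o$.
- With probability at least $1/2$, it sees the color $s$ for at least nine tenths of the next $t_k$ time units. Indeed, by Lemma 9.1 the expected proportion of the other color is at most $\delta_k+(t_k+1)u_k\le1/20$.

System $k$ agrees with the true process until $\theta_{k+1}$. Moreover, $\theta_{k+1}>\theta_k+2t_k$ with conditional probability $1-O(a_k^{1/2})$, and $\theta_k+P_k^2=o(t_k)$. So, on $G_k$, the event
$$B_k=\Big\{s\int_0^t\chi(Y_u)\,du\ge\frac t2\ \text{ for some }t\in[\theta_k,\theta_{k+1}]\Big\}\in\mathcal F_{k+1}$$
satisfies $\mathbb P(B_k\mid\mathcal F_k)\ge1/28-o(1)$. By Lévy's conditional Borel–Cantelli lemma, $B_k$ occurs infinitely often, for both values of $s$. Almost surely, then,
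$$\liminf_{t\to\infty}\frac1t\int_0^t\chi(Y_u)\,du\le-\frac12,\qquad\limsup_{t\to\infty}\frac1t\int_0^t\chi(Y_u)\,du\ge\frac12.\tag{9.4}$$

Finally, $X_t\cdot e_1-\beta\int_0^t\chi(Y_u)\,du$ is a martingale with unit jumps at rate one, so it is $o(t)$ almost surely. This proves the second assertion of Theorem 4. ∎

**Remark 9.2.** The coordinate $X_t\cdot e_2$ is itself a uniformly elliptic walk on $\mathbb Z$ satisfying all the hypotheses of [7], so it has a speed. By (9.4), the time averages of the environment at its position do not converge. The law of large numbers of [7] therefore holds in cases where the environment seen from the walker satisfies no ergodic theorem.
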